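\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Distribution of Elliptic Carmichael Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G05, 11N25, 11Y11}

\begin{abstract}
Let $C_E(x)$ count the elliptic Carmichael numbers up to $x$, in the sense of Silverman, for an elliptic curve $E/\Q$. When $E$ has complex multiplication we obtain the analogue of the Erd\H{o}s--Pomerance bound,
\[ C_E(x)\leq x^{1-(1+o(1))\log\log\log x/\log\log x}. \]
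For every $E$ we show that these numbers, and even the elliptic pseudoprimes for a single point of infinite order, are rarer than the primes.
\end{abstract}

\maketitle

\section{Introduction}

A probable prime test is only informative if the composite numbers that pass it are much scarcer than the primes. For Fermat's test this is classical. Put
\[ L(x):=x^{\log\log\log x/\log\log x}. \]
Erd\H{o}s \cite{Er} showed that there are at most $x/L(x)^c$ Carmichael numbers up to $x$, for some $c>0$, and Pomerance \cite{Po} obtained $c=1+o(1)$. For the test attached to an arbitrary elliptic curve, even the comparison with the primes has remained open.

Let $E/\Q$ be an elliptic curve with Hasse--Weil series $\sum a_n n^{-s}$. Following Silverman \cite{Si}, an integer $n$ is an \emph{elliptic pseudoprime} for a point $P$ if it has at least two distinct prime factors, $E$ has good reduction at all of them, and
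\[ (n+1-a_n)P=0 \quad\text{in } E(\Z/n\Z). \]
It is an \emph{elliptic Carmichael number} if this holds for every $P\in E(\Z/n\Z)$. For $y^2=x^3+x+3$, Silverman gives the examples
\[ 15,\ 77,\ 203,\ 245,\ 725,\ 875. \]
Write $C_E(x)$ for the number of elliptic Carmichael numbers up to $x$. For $P\in E(\Q)$, write $C_{E,P}(x)$ for the number of elliptic pseudoprimes for $P$ up to $x$.

The best bound we know of is due to Luca and Shparlinski.

\begin{proposition}[\cite{LS}, Theorem 1 of the arXiv version]
If $E$ has no complex multiplication (CM), then
\[ C_E(x)\ll x\,\frac{(\log\log\log x)^{1/2}(\log\log\log\log x)^{1/2}}{(\log\log x)^{1/4}}. \]
\end{proposition}

They leave the CM case open, and remark that a substantially better estimate requires new ideas. To state ours, for $1/2\leq\theta<1$ let $H_\theta$ be the assertion that no Dedekind zeta function vanishes in $\Re s>\theta$.

\begin{theorem}\label{main}
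Let $E/\Q$ be an elliptic curve, and let $x\to\infty$.
\begin{itemize}
\item[(a)] If $E$ has CM, then $C_E(x)\leq x/L(x)^{1+o(1)}$.
\item[(b)] If $E$ has no CM, then $C_E(x)\ll x(\log\log x)^2/(\log x)^2$.
\item[(c)] If $E$ has no CM and $H_\theta$ holds, then $C_E(x)\leq x/L(x)^{(1-\theta)/2+o(1)}$.
\end{itemize}
In particular, the elliptic Carmichael numbers of any curve have a convergent sum of reciprocals.
\end{theorem}

The main theorem of a recent preprint of Liu \cite{Liu}, which follows work of OpenAI and of Cureton and Thorner, contains $H_{7/8}$. Granting it, we get the Erd\H{o}s-type bound $C_E(x)\leq x/L(x)^{1/16+o(1)}$ for every curve. Parts (a) and (b), and the next theorem, use no such hypothesis.

\begin{theorem}\label{psp}
Let $E/\Q$ be an elliptic curve and let $P\in E(\Q)$ have infinite order. Then $C_{E,P}(x)=o(x/\log x)$. If $E$ has CM, then
\[ C_{E,P}(x)\leq x/L(x)^{1/3+o(1)}. \]
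\end{theorem}

The exponent $1/3$ was found by Gordon and Pomerance \cite{GP} for Gordon's earlier notion of pseudoprime. That notion concerns CM curves, and corresponds essentially to $a_n=0$. There, as for Fermat's test, each prime factor of $n$ confines $n$ to one residue class. The term $a_n$ destroys this feature, and our substitute for it is a classification of the solutions, proved in Section \ref{class}. It uses no equidistribution of the $a_n$; what matters is that they are multiplicative and much smaller than $n$.

We treat both problems at once. From here on, $p$ is a prime of good reduction, $\ell$ is any prime, and $N_p:=\#E(\F_p)=p+1-a_p$. We work in one of two settings:
\begin{itemize}
\item[(C)] $t_p$ is the exponent of the group $E(\F_p)$;
\item[(P)] $t_p$ is the order in $E(\F_p)$ of a fixed $P\in E(\Q)$ of infinite order.
\end{itemize}
For $n$ composed of primes of good reduction put $t(n):=\lcm\{t_p:p\mid n\}$, and set
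\[ \mathcal K:=\{n:\ \omega(n)\geq 2,\ t(n)\mid n+1-a_n\}. \]
The map $E(\Z/n\Z)\to E(\F_p)$ is onto for $p\mid n$. Hence $\mathcal K$ contains the elliptic Carmichael numbers in setting (C), and it contains the pseudoprimes for $P$ in setting (P). All our bounds are proved for $\mathcal K$.

As usual, $\omega$ and $\tau$ count prime divisors and divisors. The \emph{components} of $n$ are the prime powers that exactly divide it. Implied constants may depend on $E$, $P$, $\theta$ and $\eps$. The following facts are standard.

\begin{lemma}\label{basic}
In either setting, the following hold.
\begin{itemize}
\item[(i)] The function $a_n$ is multiplicative and $|a_n|\leq\tau(n)\sqrt n$. In particular $|a_n|\leq 2n$ and $a_n\ll n^{2/3}$.
\item[(ii)] We have $t_p\mid N_p$ and $p/12\leq N_p\leq 3p$. The equation $N_p=N$ forces $p=N+O(\sqrt N)$.
\item[(iii)] In setting (C), $N_p=d\,t_p$ with $d\mid t_p$ and $d\mid p-1$.
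\item[(iv)] There are $O(T^3)$ primes with $t_p\leq T$.
\item[(v)] Let $E$ have CM by an order in the field $K$ of discriminant $-d_K$, and let $p\geq5$. Then either $a_p=0$, or there is an integer $\varpi$ of $K$ with norm $p$ and trace $a_p$. In the second case $4p=a_p^2+d_Kb^2$ with $b\in\Z$, and $N_p$ is the norm of $\varpi-1$. Consequently $\#\{p:N_p=N\}\ll\tau(N)$.
\end{itemize}
\end{lemma}

Here (i) and (ii) come from Hasse's bound, (iii) from the Weil pairing, and (v) from Deuring's theorem. For (iv), in setting (C) we have $p\leq 12t_p^2$. In setting (P), $p$ divides the denominator of the abscissa of $kP$ for some $k\leq T$, and the logarithm of this denominator is $O(k^2)$.

Call $p$ \emph{weak} if $t_p\leq p^{1/4}$. By (iv) and partial summation,
\begin{equation}\label{weak}
\sum_{p>z,\ p\text{ weak}}\frac1p\ll z^{-1/4}.
\end{equation}

We expect that the exponent in Theorem \ref{main}(a) cannot be increased. For a CM curve half of all primes have $a_p=0$. A squarefree composite $n$ built from such primes is an elliptic Carmichael number as soon as $p+1\mid n+1$ for all $p\mid n$. This is Korselt's criterion with a change of sign, so the heuristic argument of \cite{Po} suggests that $C_E(x)=x/L(x)^{1+o(1)}$.

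\section{Arithmetical Classification}\label{class}

Throughout this section $x$ is large and $W$ is a parameter with
\[ x^{3/\log\log x}\leq W\leq L(x). \]
Thus $W=x^{o(1)}$. If $\tau^*:=\max_{k\leq x^3}\tau(k)$, the maximal order of the divisor function gives
\begin{equation}\label{tau}
\tau^*(\log x)^2\leq W.
\end{equation}

We begin with two identities, the first of which appears in \cite{Si} for products of two primes. Let $n=mp\in\mathcal K$ with $p\nmid m$. Subtracting $mN_p$, or $a_mN_p$, from $n+1-a_n$ gives
\begin{align}
t_p&\mid a_p(m-a_m)-(m-1),\label{c1}\\
t_p&\mid p(m-a_m)-(a_m-1).\label{c2}
\end{align}
If also $m'p\in\mathcal K$ with $p\nmid m'$, we can eliminate $a_p$ between the two instances of \eqref{c1}. The result is
\begin{equation}\label{c3}
t_p\mid\Delta(m,m'):=(m'-1)(a_m-1)-(m-1)(a_{m'}-1).
\end{equation}
If $a_m\neq1$ and $\Delta(m,m')=0$, then $m'$ is determined by $m$ and the value of $a_{m'}$. Lemma \ref{basic}(i) therefore gives, uniformly for $m$ with $a_m\ne1$,
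\begin{equation}\label{line}
\#\{m'\leq 2M:\Delta(m,m')=0\}\ll M^{2/3}.
\end{equation}

\begin{theorem}\label{types}
With $O(x/W)$ exceptions, every $n\in\mathcal K$ with $n\leq x$ is of one of the following types.
\begin{itemize}
\item[I.] $a_n=1$.
\item[II.] $n=mp>x/W$, where $2\leq m\leq W^{12}$, $a_m\neq1$, $p\nmid m$, and $p$ is not weak.
\item[III.] No prime factor of $n$ exceeds $W^{28}$, and $t(n)\leq W^{72}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s$ be the product of those components of $n$ that are not prime. The squarefull numbers above $W^2$ have reciprocal sum $O(1/W)$. We may therefore suppose that
\[ n>x/W,\qquad s\leq W^2,\qquad a_n\neq1. \]

\medskip

{\bf Case 1.} The largest prime factor $p$ of $n$ exceeds $W^{28}$.

\medskip

Then $n=mp$ with $m\geq2$ and $p\nmid m$. By \eqref{weak} we may suppose that $p$ is not weak, so that $t_p>W^7$.

Put $g:=\gcd(t_p,m-1)$. The integer $m-1$ is a positive multiple of $g$ below $x/p$. Hence the number of $n$ with $g>W^2$ is at most
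\[ \sum_{p\leq x}\ \sum_{g\mid t_p,\ g>W^2}\frac{x}{pg}\ll\frac{x\tau^*\log\log x}{W^2}\ll\frac xW, \]
and we may suppose that $g\leq W^2$. By \eqref{c1}, $\gcd(t_p,m-a_m)$ divides $g$, so
\begin{equation}\label{smallgcd}
\gcd(t_p,m-a_m)\leq W^2.
\end{equation}

We claim that $a_m\neq1$. Otherwise \eqref{c2} reads $t_p\mid p(m-1)$. As $g<t_p$, this forces $p\mid t_p$. Since $N_p<2p$, we get $N_p=p$, whence $a_p=1$ and $a_n=1$, which was excluded.

If $m\leq W^{12}$, then $n$ is now of type II. We cover the remaining pairs $(p,m)$ by $O((\log x)^2)$ boxes
\[ y<p\leq 2y,\quad M<m\leq 2M,\qquad\text{where } y\geq W^{28},\ M\geq W^{12},\ yM\leq x. \]
Let $X$ be the number of remaining pairs in one box. Let $Y$ be the number of triples $(p,m,m')$ such that $(p,m)$ and $(p,m')$ are both counted by $X$. The Cauchy--Schwarz inequality gives $X^2\ll yY$.

By \eqref{line}, there are $O(yM^{5/3})$ triples with $\Delta(m,m')=0$. Next fix $m$ and $m'$ with $\Delta(m,m')\neq0$. As $|\Delta(m,m')|\leq x^3$, relation \eqref{c3} leaves at most $\tau^*$ values for $t_p$. Once this value is chosen, \eqref{c2} and \eqref{smallgcd} place $p$ in a single residue class to a modulus exceeding $y^{1/4}/W^2$. So there are $O(\tau^*W^2y^{3/4})$ choices for $p$. Therefore
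\[ Y\ll yM^{5/3}+W^3y^{3/4}M^2, \]
and
\[ X\ll yM\left(M^{-1/6}+W^{3/2}y^{-1/8}\right)\ll x/W^2. \]
By \eqref{tau}, all the boxes together contribute $O(x/W)$.

\medskip

{\bf Case 2.} No prime factor of $n$ exceeds $W^{28}$.

\medskip

We must count those $n$ with $t(n)>W^{72}$. First we show that $n$ and $t(n)$ are nearly coprime.

Let $r$ be the product of the prime components of $n$ that divide $a_n-1$, and write $n=rv$. Suppose that $R<r\leq 2R$. There are at most $x/R$ choices for $v$, and $O(R^{2/3})$ choices for the value of $a_r$. These fix the nonzero integer $a_ra_v-1=a_n-1$, of which $r$ is a divisor. This gives $O(x\tau^*R^{-1/3})$ values of $n$. Summing over $R=2^jW^6$ with $j\geq0$, we see that $r\leq W^6$ with $O(x/W)$ exceptions.

A common divisor of $n$ and $t(n)$ divides $a_n-1$, and hence divides $rs$. So we may suppose that
\begin{equation}\label{coprime}
\gcd(n,t(n))\leq W^8.
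\end{equation}

Every component of $n$ is at most $W^{28}$. Multiplying components until their product exceeds $W^3$, we obtain
\[ n=mw,\qquad \gcd(m,w)=1,\qquad W^3<m\leq W^{31}. \]
Here $t(m)\leq 3^{\omega(m)}m\leq\tau(m)^2m\leq W^{33}$, and so $t(w)\geq t(n)/t(m)>W^{39}$. Now
\[ wm\equiv a_wa_m-1\pmod{t(w)}, \]
and \eqref{coprime} gives $t(w)/\gcd(w,t(w))>W^{31}$. It follows that $m$ is determined by $w$ and the value of $a_m$. The number of $n$ with $M<m\leq 2M$ is thus $O((x/M)M^{2/3})$. The sum over $M=2^jW^3$ with $j\geq0$ is $O(x/W)$.
\end{proof}

In most of our applications, type II reduces to primes with bounded trace. By Lemma \ref{basic}(i) there is an absolute constant $m_0\geq1$ such that $a_m\leq m/2$ whenever $m>m_0$. Put
\[ \pi^*(y):=\#\{p\leq y:\ 0<|a_p|\leq m_0\}. \]

\begin{theorem}\label{second}
Suppose that we are in setting (C), or that $E$ has CM. Then the number of $n\in\mathcal K$ with $n\leq x$ of type II is $O(\pi^*(x)+x^{9/10})$.
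\end{theorem}

\begin{proof}
Put $D:=a_p(m-a_m)-(m-1)$. Suppose first that $D=0$. Then $a_p\neq0$ because $m\geq2$, and $a_p\neq1$ because $a_m\neq1$. Hence
\[ m-a_m=(m-1)/a_p<m/2. \]
So $m\leq m_0$ and $0<|a_p|\leq m_0$, which accounts for $O(\pi^*(x))$ integers.

Suppose now that $D\neq0$. By \eqref{c1},
\begin{equation}\label{smallt}
t_p\leq|D|\leq 7m\sqrt p.
\end{equation}
There are only $x^{o(1)}$ values of $m$, so we fix $m$ and count the primes $p$.

In setting (C), write $t_p=dk$ and $N_p=d^2k$ as in Lemma \ref{basic}(iii). The count that follows is of the kind used by Duke \cite{Du}. From \eqref{smallt} we get $k=t_p^2/N_p\ll m^2$. For each $k$ there are $O(\sqrt{x/k})$ values of $d$. For each pair $(k,d)$, the conditions $p=d^2k+O(d\sqrt k)$ and $p\equiv1\pmod d$ leave $O(\sqrt k)$ primes. In all there are $O(m^2\sqrt x)$ primes, which is acceptable.

Finally let $E$ have CM. Since $p>x/W^{13}$ is not weak, \eqref{smallt} gives
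\[ x^{1/4+o(1)}\leq t_p\leq x^{1/2+o(1)}. \]
In particular $a_p\neq0$, for otherwise $|D|<m$. Thus $4p=a_p^2+d_Kb^2$ with $0\leq b\leq2\sqrt x$. There are $O(\sqrt x)$ choices for $a=a_p$, and then $x^{o(1)}$ choices for the divisor $t=t_p$ of $D$. As $p\equiv a-1\pmod t$, we have
\[ d_Kb^2\equiv-(a-2)^2\pmod t. \]
Any residue modulo $k$ has $O(\tau(k)\sqrt k)$ square roots. Applying this to $d_Kb$ modulo $d_Kt$, we find that the number of choices for $b$ is at most
\[ x^{o(1)}\sqrt t\,\left(\sqrt x/t+1\right)\leq x^{3/8+o(1)}. \]
This leaves at most $x^{7/8+o(1)}$ primes.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

For curves without CM we need some information on Frobenius elements. The unconditional input is a theorem of Thorner and Zaman, applied to the newform attached to $E$.

\begin{lemma}[\cite{TZ}, Theorem 1.4]\label{LTbound}
If $E$ has no CM and $a$ is a fixed integer, then for $y\geq3$
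\[ \#\{p\leq y:a_p=a\}\ll y(\log\log y)^2/(\log y)^2. \]
\end{lemma}

The hypothesis $H_\theta$ enters only through the next lemma.

\begin{lemma}\label{cheb}
Suppose that $E$ has no CM and that $H_\theta$ holds. Put $\kappa:=(1-\theta)/2$, and let $y$ be large.
\begin{itemize}
\item[(i)] For each integer $a$ we have $\#\{p\leq y:a_p=a\}\ll y^{1-\kappa/2}\log y$.
\item[(ii)] In setting (C), uniformly for $e\leq y^\kappa$, we have $\#\{p\leq y:e\mid t_p\}\ll y(\log y)^2/e$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Chebotarev theorem of Lagarias and Odlyzko in its form for a zero-free half-plane (see \cite[Theorem 4]{CM}, and also \cite{FSW}). Let $F'/F$ be a Galois extension of number fields with group $G$, and let $C\subseteq G$ be stable under conjugation. Under $H_\theta$, the number of unramified primes of $F$ with norm at most $y$ and Frobenius in $C$ is
\begin{equation}\label{LO}
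\frac{\#C}{\#G}\left(\Li(y)+O\Big(y^\theta\big(\log|\mathrm{disc}\,F'|+[F':\Q]\log y\big)\Big)\right).
\end{equation}
For $F'\subseteq\Q(E[e])$ we have $\log|\mathrm{disc}\,F'|\ll[F':\Q]\log(2e)$, by \cite[Proposition 6]{Se2} applied to $\Q(E[e])$. By Serre's open image theorem \cite{Se1}, the Galois group of $\Q(E[e])/\Q$ has bounded index in $\GL_2(\Z/e\Z)$.

For (i), take a prime $\ell\asymp y^{\kappa/2}$ and apply \eqref{LO} to $\Q(E[\ell])/\Q$. At most $\ell^3$ matrices have trace $a$. The count is thus $O(y/\ell+\ell^3y^\theta\log y)$, as required.

For (ii), we may ignore the $O(\log y)$ primes dividing $e$. The group $\GL_2(\Z/e\Z)$ is transitive on the points of exact order $e$, so these points form $O(1)$ Galois orbits. If $e\mid t_p$, a Frobenius element at $p$ fixes at least $\varphi(e)$ of the points. The number that it fixes in the orbit of a point $Z$ is the number of primes of norm $p$ in $\Q(Z)$, a field of degree at most $e^2$. Applying \eqref{LO} with $F'=F=\Q(Z)$ for each orbit, we bound our count by
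\[ O\left(\frac{y+e^2y^\theta\log y}{\varphi(e)}\right)=O\left(\frac{y(\log y)^2}{e}\right).\qedhere \]
\end{proof}

Type III calls for an estimate of how often $t(n)$ is small. Setting apart the small values of an order function and bounding its fibres is the method of \cite{Er}, \cite{Po}, \cite{GP} and \cite{LT}. Our use of Rankin's trick, and the exponent $1/3$ below, follow \cite{Po} and \cite{GP}. Here there are too many fibres to treat one at a time. We show instead that a small divisor of $n$ already accounts for most of every $t_p$ with $p\mid n$.

\begin{lemma}\label{fibre}
As $x\to\infty$,
\[ \#\{n\leq x:t(n)\leq L(x)^{72}\}\leq x/L(x)^{\kappa+o(1)} \]
in each of the following situations:
\begin{itemize}
\item[(i)] setting (C), $E$ has CM, and $\kappa=1$;
\item[(ii)] setting (P), $E$ has CM, and $\kappa=1/3$;
\item[(iii)] setting (C), $E$ has no CM, $H_\theta$ holds, and $\kappa=(1-\theta)/2$.
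\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\eps<\kappa/4$ and put
\[ \delta_0:=(1-\eps)\frac{\log\log\log x}{\log\log x},\qquad \delta:=(\kappa-4\eps)\delta_0,\qquad y_0:=(\log x)^{4/\eps^2}. \]
For a positive integer $t\leq x$ define
\[ \mathcal P_t:=\{p:\ t_p/\gcd(t_p,t)\leq p^\eps\}. \]
The main step is to prove that, uniformly in $t$,
\begin{equation}\label{primesum}
\sum_{p\in\mathcal P_t}p^{-1+\delta}\leq(\log x)^{o(1)}.
\end{equation}

Let $S:=\prod_{\ell\mid t}(1-\ell^{-1+\delta_0})^{-2}$. Since $\omega(t)\leq\pi(2\log x)$,
\[ \log S\ll\sum_{\ell\leq2\log x}\ell^{-1+\delta_0}\ll(\log\log x)^{1-\eps}\log\log\log x. \]
Hence $S=(\log x)^{o(1)}$. For every $z\geq1$ we also have
\begin{equation}\label{tail}
\sum_{e\mid t^2,\ e>z}\frac{\tau(e)}e\leq z^{-\delta_0}\sum_{e\mid t^2}\frac{\tau(e)}{e^{1-\delta_0}}\leq Sz^{-\delta_0}.
\end{equation}
We claim that for $y\geq y_0$
\begin{equation}\label{dyadic}
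\#\{p\in\mathcal P_t:y<p\leq2y\}\ll S\,y^{1-(\kappa-3\eps)\delta_0}(\log y)^2.
\end{equation}
As $\delta_0\to0$, any set of $O(y^{1-\eps/2})$ primes may be neglected in proving this.

Let $p\in\mathcal P_t$ with $y<p\leq2y$. In setting (C) we have $N_p\mid t_p^2$, so $N_p/\gcd(N_p,t^2)$ divides $(t_p/\gcd(t_p,t))^2$. In that setting, therefore,
\begin{equation}\label{bigh}
h:=\gcd(N_p,t^2)\geq N_p\,p^{-2\eps}>y^{1-3\eps}.
\end{equation}
If $E$ has CM, Lemma \ref{basic}(v) gives, for every $e$,
\begin{equation}\label{cmcount}
\#\{p\leq2y:e\mid N_p\}\ll\sum_{j\leq6y/e}\tau(ej)\ll\frac{\tau(e)}{e}\,y\log y.
\end{equation}

In situation (i), the claim follows from \eqref{bigh}, \eqref{cmcount} with $e=h$, and \eqref{tail}.

In situation (ii), Lemma \ref{basic}(iv) lets us neglect the primes with $t_p\leq y^{1/3-\eps}$. For the others, $e=\gcd(t_p,t)$ divides $N_p$ and exceeds $y^{1/3-3\eps}$. Again \eqref{cmcount} and \eqref{tail} give the claim.

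In situation (iii), write $h=h_1h_2$, where the prime factors of $h_1$ are at most $y^\eps$ and those of $h_2$ exceed $y^\eps$. The number $h_2\leq6y$ has at most $2/\eps$ prime factors with multiplicity, all of which divide $t$. It therefore takes at most $(\log x)^{2/\eps}\leq y^{\eps/2}$ values. Each value of $h_2$ above $y^{1/2+\eps}$ allows $O(y^{1/2-\eps})$ values of $N_p$, and each of those allows $O(\sqrt y)$ primes. The primes with $h_2>y^{1/2+\eps}$ may thus be neglected.

For the others, $h_1>y^{1/2-4\eps}$ and $h_1\mid\gcd(t_p,t)^2$. So the part of $\gcd(t_p,t)$ composed of primes up to $y^\eps$ exceeds $y^{1/4-2\eps}\geq y^{\kappa-2\eps}$. It follows that $\gcd(t_p,t)$ has a divisor $e$ with $y^{\kappa-2\eps}<e\leq y^{\kappa-\eps}$. Lemma \ref{cheb}(ii) and \eqref{tail} now complete the proof of \eqref{dyadic}.

Summing \eqref{dyadic} over $y=2^jy_0$ with $j\geq0$, and treating the primes up to $y_0$ trivially, we obtain
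\begin{align*}
\sum_{p\in\mathcal P_t}p^{-1+\delta}&\ll y_0^\delta\log\log y_0+S\sum_{y=2^jy_0}y^{-\eps\delta_0}(\log y)^2\\
&\ll(\log\log x)^{4/\eps^2+1}+S\delta_0^{-3}.
\end{align*}
This proves \eqref{primesum}.

Now let $n\leq x$ satisfy $t(n)\leq L(x)^{72}$. Start with $d=1$. As long as some prime $p\mid n$ lies outside $\mathcal P_{t(d)}$, replace $d$ by $dp$. Such a $p$ does not divide $d$, and the step multiplies $t(d)$ by $t_p/\gcd(t_p,t(d))>p^\eps$. The process ends with a divisor $d$ of $n$ such that
\[ d^\eps\leq t(d)\leq L(x)^{72} \]
and every prime factor of $n$ lies in $\mathcal P_{t(d)}$. For a given $d$, estimate \eqref{primesum} bounds the number of choices for $n/d$ by
\[ \left(\frac xd\right)^{1-\delta}\prod_{p\in\mathcal P_{t(d)}}\left(1-p^{-1+\delta}\right)^{-1}\leq\left(\frac xd\right)^{1-\delta}L(x)^{o(1)}. \]
Also $d^\delta\leq L(x)^{72\delta/\eps}=L(x)^{o(1)}$. Summing over $d$, we get at most
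\[ x^{1-\delta}L(x)^{o(1)}=x/L(x)^{(1-\eps)(\kappa-4\eps)+o(1)} \]
integers $n$. Since $\eps$ can be taken arbitrarily small, the lemma follows.
\end{proof}

We turn to Theorem \ref{main}, working in setting (C). Take $W=L(x)$ for parts (a) and (c), and $W=x^{3/\log\log x}$ for part (b). In each part the $O(x/W)$ exceptions of Theorem \ref{types} are acceptable.

In parts (a) and (c), Lemmas \ref{basic}(v) and \ref{cheb}(i) provide a constant $0<\eta\leq1/2$ with
\begin{equation}\label{power}
\pi^*(y)\ll y^{1-\eta}.
\end{equation}
In part (b) we bound $\pi^*$ by Lemma \ref{LTbound}. It remains to count the three types.

\medskip

{\bf Case 1.} $n$ is of type I.

\medskip

Every component of $n$ belongs to the set $\mathcal Q$ of prime powers $q$ with $a_q=\pm1$. This set has at most $\pi^*(y)+O(\sqrt y)$ elements up to $y$. If \eqref{power} holds, the number of $n\leq x$ is at most
\[ x^{1-\eta/2}\prod_{q\in\mathcal Q}\left(1+q^{-1+\eta/2}\right)\ll x^{1-\eta/2}. \]

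In part (b), Lemma \ref{LTbound} shows that $\sum_{q\in\mathcal Q}1/q$ converges. For $\sqrt x<n\leq x$ write $n=qv$, with $q$ the largest component of $n$. Then
\[ \log(x/v)\geq\log q\geq\frac{\log x}{2(\omega(v)+1)}. \]
We count $q\leq x/v$ by Lemma \ref{LTbound} and use $(\omega(v)+1)^2\leq4^{\omega(v)}$. The number of such $n$ is then
\[ \ll\frac{x(\log\log x)^2}{(\log x)^2}\prod_{q\in\mathcal Q}\left(1+\frac4q\right)\ll\frac{x(\log\log x)^2}{(\log x)^2}. \]

\medskip

{\bf Case 2.} $n$ is of type II.

\medskip

Theorem \ref{second} gives $O(\pi^*(x)+x^{9/10})$ integers. This is acceptable by \eqref{power} in parts (a) and (c), and by Lemma \ref{LTbound} in part (b).

\medskip

{\bf Case 3.} $n$ is of type III.

\medskip

In parts (a) and (c), Lemma \ref{fibre} gives exactly the required bound. In part (b), no prime factor of $n$ exceeds $x^{1/u}$, where $u=(\log\log x)/84$. By \cite{CEP} there are $xu^{-(1+o(1))u}$ such integers up to $x$, and this is $O(x/(\log x)^3)$.

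\medskip

Adding the three cases proves Theorem \ref{main}. The assertion on reciprocals follows from (a) and (b) by partial summation.

\section{The proof of Theorem \ref{psp}}

We now work in setting (P). If $E$ has CM, take $W=L(x)$. Cases 1 and 2 of Section \ref{proofmain} apply unchanged and save a power of $x$, while Lemma \ref{fibre}(ii) handles type III. This gives $C_{E,P}(x)\leq x/L(x)^{1/3+o(1)}$.

Suppose that $E$ has no CM, and take $W=x^{3/\log\log x}$. Types I and III contribute $o(x/\log x)$, by the arguments given for Theorem \ref{main}(b). For type II we need a replacement for Theorem \ref{second}.

\begin{lemma}\label{kummer}
Let $E$ have no CM, and let $\alpha,\beta$ be integers with $\beta\neq0$. In setting (P), the primes with $t_p\mid\alpha p-\beta$ have density zero among all primes.
\end{lemma}

\begin{proof}
The absolute Galois group of $\Q$ acts on $\{Z:\ell Z=P\}$ through the affine group $G_\ell:=\F_\ell^2\rtimes\GL_2(\F_\ell)$. There is an $\ell_0$ such that it maps onto $\prod_{\ell_0<\ell\leq z}G_\ell$ for every $z$. This follows from Serre's theorem \cite{Se1} and the Kummer theory of Bashmakov and Ribet (see \cite[Theorem 1]{Be}). We may take $\ell_0\geq\max(3,|\beta|)$.

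Let $C_\ell\subseteq G_\ell$ consist of the maps that have no fixed point and whose linear part $A$ satisfies $\alpha\det A\neq\beta$ in $\F_\ell$. Suppose that $p\neq\ell$ has its Frobenius in $C_\ell$. Then $P\notin\ell E(\F_p)$, so $\ell\mid t_p$. Also $\det A\equiv p\pmod\ell$, so $\ell\nmid\alpha p-\beta$. Hence $t_p\nmid\alpha p-\beta$.

At least $\ell-3$ elements $\lambda\in\F_\ell\setminus\{0,1\}$ satisfy $\alpha\lambda\neq\beta$. For each of them, the matrices $A$ with eigenvalues $1$ and $\lambda$ make up a proportion $(\ell-1)^{-2}$ of $\GL_2(\F_\ell)$. Such an $A$ yields a map without fixed points whenever the translation part lies off the line $(A-1)\F_\ell^2$. Thus
\[ \frac{\#C_\ell}{\#G_\ell}\geq\frac{\ell-3}{(\ell-1)^2}\left(1-\frac1\ell\right)\geq\frac1{2\ell}. \]
By the Chebotarev theorem, the primes in question have upper density at most $\prod_{\ell_0<\ell\leq z}(1-1/(2\ell))$. This tends to $0$ as $z\to\infty$.
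\end{proof}

Let $mp$ and $m'p$ be integers of type II with the same $p$. Then $t_p>x^{1/5}$, whereas $|\Delta(m,m')|\leq x^{o(1)}$. So \eqref{c3} forces $\Delta(m,m')=0$. By \eqref{line}, each $p$ therefore occurs with $O(M^{2/3})$ cofactors $m\leq2M$.

Fix $M_0\geq2$ and sum over $M=2^jM_0\leq W^{12}$ with $j\geq0$. The number of integers of type II with $m>M_0$ is
\[ \ll\sum_M\pi(x/M)\,M^{2/3}\ll M_0^{-1/3}\frac{x}{\log x}. \]
For each $m\leq M_0$ with $a_m\neq1$, apply Lemma \ref{kummer} with $\alpha=m-a_m$ and $\beta=a_m-1$. By \eqref{c2}, only $o(x/\log x)$ primes $p$ occur with this $m$. Altogether,
\[ \limsup_{x\to\infty}\frac{C_{E,P}(x)}{x/\log x}\ll M_0^{-1/3}. \]
Letting $M_0\to\infty$ finishes the proof.

\section{Comments}

The shape of Theorem \ref{main}(b) is dictated by the anomalous primes, those with $a_p=1$. If $p$ and $p'$ are two such primes, then $n=pp'$ satisfies $n+1-a_n=n=\#E(\Z/n\Z)$, so $n$ is an elliptic Carmichael number (compare \cite{Si}). For a curve with an anomalous prime $p'$ we therefore have
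\[ C_E(x)\geq\#\{p\leq x/p':a_p=1\}-1. \]
Any improvement of (b) for such a curve would also improve Lemma \ref{LTbound} with $a=1$.

We expect the exponent $1$ to be correct for curves without CM as well, but even the Generalised Riemann Hypothesis yields only $1/4$ in Theorem \ref{main}(c). The missing ingredient is an analogue of \eqref{cmcount} for moduli $e$ nearly as large as $y$. This is closely tied to the problem of how many primes can share one value of $N_p$, studied by Kowalski \cite{Ko}.

For pseudoprimes on curves without CM, the weakest step is Lemma \ref{kummer}. It would be interesting to save a power of $x$ there, even in the simplest case of the primes $p\leq x$ with $(p+1)P=0$ in $E(\F_p)$.

\end{document}
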